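\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sz}{\operatorname{Sz}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Harada's Conjecture for Extensions of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada's second conjecture asserts that the quotient $h(G)$ of the product
of the class sizes of a finite group $G$ by the product of its irreducible
character degrees is an integer. Let $V$ be an abelian normal subgroup whose
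irreducible characters $\lambda$ extend to their inertia groups $G_\lambda$.
We show that $h(G)$ is an integer multiple of $\prod_\lambda h(G_\lambda/V)$,
with $\lambda$ running over orbit representatives. This proves the conjecture
for several families of non-solvable groups and restricts the structure of a
minimal counterexample. We do not prove the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

A finite group has equally many conjugacy classes and irreducible characters,
and both the class sizes and the character degrees divide its order. Few
other relations between these two lists are known. Harada
\cite[Conjecture~II]{Harada} conjectured that the product of the degrees
always divides the product of the class sizes.

The conjecture was verified for symmetric groups by Hida \cite{Hida}, and for
general linear and unitary groups by Sugimoto \cite{Sugimoto}. It was recently
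proved for nilpotent groups \cite{Nilpotent}; see \cite[Section~4]{Wilde} for
a current account of the problem. One obstacle to an inductive approach is
that the classes and the characters of a group are built from those of a
normal subgroup in quite different ways.

Here we overcome this obstacle for an abelian normal subgroup $V$ of $G$, with
no hypothesis on $G/V$. We show that the Harada number $h(G)$ is an integer
multiple of a product of twisted Harada numbers of inertia quotients. If the
characters of $V$ extend to their inertia groups, as they do when $V$ has a
complement, then the twisting disappears. It follows that every abelian minimal
normal subgroup of a minimal counterexample lies in the Frattini subgroup. It
also follows that the conjecture holds for the affine groups $\AGL_n(q)$, and
for every semidirect product $V\rtimes H$ with $V$ abelian, where $H$ is a
subgroup of $\PGL_2(q)$ or of a Suzuki group, or has abelian Sylow subgroups.
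These results fall short of the full conjecture, because twisted Harada
numbers need not be integers.

The closest earlier work is \cite{Nilpotent}. There an inequality for
commuting pairs shows that $h(G)\ge1$ for a $p$-group $G$, which suffices
since $h(G)$ is then a power of $p$. Our Lemma~\ref{la:entropy} is an
inequality of the same kind for arbitrary group actions. We combine it with
the fact that stabilizer orders in a permutation lattice are measured by Tate
cohomology, an idea familiar from the theory of regulator constants; compare
\cite{DD}.

Two new points arise outside $p$-groups. First, $h(G)$ involves many primes,
so that an inequality says nothing about divisibility. We therefore isolate a
factor of $h(G)$ which is a power of a single prime. Second, the stabilizers
of $G/V$ on $V$ and on $\Irr(V)$ may be very different, and the required
inequality can fail on an individual coset of $V$. The errors cancel only
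after summation over all commuting pairs in $G/V$.

Section~2 states the conjecture and defines the twisted numbers, and Section~3
contains two lemmas on group actions. Section~4 compares the action of $G/V$
on classes with its action on characters. The main theorems and their
applications are proved in Section~5.

\section{Harada's Conjecture}

All groups are finite. We write $\Cl(G)$ for the set of conjugacy classes of
$G$ and $\Irr(G)$ for the set of its complex irreducible characters. The
\emph{Harada number} of $G$ is the positive rational number
\[
h(G):=\prod_{K\in\Cl(G)}|K|\Big/\prod_{\chi\in\Irr(G)}\chi(1).
\]

\medskip
\noindent{\bf Harada's Conjecture} (\cite{Harada}) \enspace
{\it For every finite group $G$, the number $h(G)$ is an integer.}
\medskip

Let $V$ be an abelian normal subgroup of $G$ and put $Q:=G/V$. For $x\in Q$,
let $\dot x\in G$ denote a preimage. For $\lambda\in\Irr(V)$, let $G_\lambda$
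be the inertia group and $Q_\lambda:=G_\lambda/V$. An element $x\in Q_\lambda$
is \emph{$\lambda$-regular} if
\[
\lambda([\dot x,\dot c])=1\qquad\text{for all }c\in C_{Q_\lambda}(x),
\]
where $[a,b]=a^{-1}b^{-1}ab$. This condition is independent of the preimages,
because $V/\ker\lambda$ is central in $G_\lambda/\ker\lambda$.

By a theorem of Gallagher \cite{Gallagher}, the number of $\lambda$-regular
classes of $Q_\lambda$ is $|\Irr(G_\lambda\mid\lambda)|$, the number of
irreducible characters of $G_\lambda$ lying over $\lambda$. We define the
\emph{twisted Harada number}
\[
h(G,\lambda):=
\prod_{\substack{K\in\Cl(Q_\lambda)\\ K\ \lambda\text{-regular}}}|K|
\Big/\prod_{\psi\in\Irr(G_\lambda\mid\lambda)}\psi(1).
\]
Suppose that $\lambda$ has an extension $\tilde\lambda$ to $G_\lambda$. Then
every element of $Q_\lambda$ is $\lambda$-regular, and the characters $\psi$
are the products $\tilde\lambda\beta$ with $\beta\in\Irr(Q_\lambda)$, by
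\cite[Corollary~6.17]{Isaacs}. Hence
\begin{equation}\label{eq:untwisted}
h(G,\lambda)=h(Q_\lambda)\qquad\text{if $\lambda$ extends to $G_\lambda$.}
\end{equation}
In general $h(G,\lambda)$ is not an integer. For example, it equals $1/2$ when
$G$ is the quaternion group of order $8$ and $\lambda$ is the faithful
character of its centre.

\section{Notation and Lemmas on Group Actions}

If a group $C$ acts on a finite set $Y$, then $C_y$ is the stabilizer of $y$,
and $Y/C$ is a set of orbit representatives. We put
\[
s(C,Y):=\prod_{y\in Y/C}|C_y|.
\]
For a prime $\ell$, the $\ell$-adic valuation is denoted by $v_\ell$. In a sum
of terms $t\log(\cdots)$, the terms with $t=0$ are omitted.

\begin{lemma}\label{la:entropy}
Let $C$ act on non-empty finite sets $Y$ and $R$, with $n$ orbits on each. Let
$\pi$ be the permutation character of $Y$. Then
\[
\log\frac{s(C,R)}{s(C,Y)}\ \ge\
\frac1{|C|}\sum_{c\in C}\pi(c)\log\frac{\pi(c)}{|R|}.
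\]
\end{lemma}

\noindent{\bf Proof:}
Let $S:=\{(c,y)\in C\times Y\mid y^c=y\}$. Then
$|S|=\sum_c\pi(c)=\sum_y|C_y|=n|C|$, and so
$\sum_{(c,y)\in S}\pi(c)|C_y|\le|S|^2$. Concavity of the logarithm gives
\[
\frac1{|S|}\sum_{(c,y)\in S}\log\bigl(\pi(c)|C_y|\bigr)\le\log|S|.
\]
We multiply by $n$ and use $\sum_{y\in Y}|C_y|\log|C_y|=|C|\log s(C,Y)$ to
obtain
\begin{equation}\label{eq:jensen}
\frac1{|C|}\sum_{c\in C}\pi(c)\log\pi(c)+\log s(C,Y)\le n\log(n|C|).
\end{equation}
The $n$ orbit lengths on $R$ add up to $|R|$, so their product is at most
$(|R|/n)^n$. Thus $\log s(C,R)\ge n\log(n|C|)-n\log|R|$. The lemma follows
from this, \eqref{eq:jensen}, and $n=|C|^{-1}\sum_c\pi(c)$.
\hfill$\Box$

\begin{lemma}\label{la:tate}
Let $\OO$ be a discrete valuation ring of characteristic $0$, and let
$L=\bigoplus_{\omega\in\Omega}L_\omega$ be an $\OO C$-lattice such that $C$
permutes the summands $L_\omega$, each of rank one. Let $\Omega_0$ be the set
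of those $\omega$ for which $C_\omega$ acts trivially on $L_\omega$, and put
$\sigma:=\sum_{c\in C}c$. Then the lattice of fixed points $L^C$ has rank
$|\Omega_0/C|$, and
\[
L^C/L\sigma\cong\bigoplus_{\omega\in\Omega_0/C}\OO/|C_\omega|\OO.
\]
\end{lemma}

\noindent{\bf Proof:}
We may assume that $C$ is transitive on $\Omega$. Fix $\omega\in\Omega$.
Projection onto $L_\omega$ identifies $L^C$ with the fixed points of
$C_\omega$ in $L_\omega$. These are zero if $\omega\notin\Omega_0$. Otherwise
they are all of $L_\omega$, and $L\sigma=L_\omega\sigma$ projects onto
$|C_\omega|L_\omega$.
\hfill$\Box$

\section{Action on Classes and on Characters}

Throughout this section, $p$ is a prime, $V$ is an abelian normal $p$-subgroup
of $G$, and $Q=G/V$. We study the quotient
\[
r:=h(G)\Big/\prod_{\lambda\in\Irr(V)/G}h(G,\lambda).
\]
We regard $x\in Q$ as a coset of $V$ and put $C(x):=C_Q(x)$. This group acts
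on the following three sets:
\begin{align*}
Y_x&:=\text{the set of $V$-conjugacy classes contained in $x$},\\
X_x&:=\{\lambda\in\Irr(V)\mid x\in Q_\lambda\},\\
R_x&:=\{\lambda\in X_x\mid x\text{ is $\lambda$-regular}\}.
\end{align*}
The trivial character lies in $R_x$. As $V$ is abelian, the $V$-class of
$g\in x$ is $g[V,x]$. Hence $M_x:=V/[V,x]$ acts regularly on $Y_x$ by
multiplication. Also $X_x=\Irr(M_x)$, so that $|X_x|=|V:[V,x]|$. Let $n_x$ be
the number of $C(x)$-orbits on $Y_x$, and let $\mathcal T$ be a set of
representatives for the conjugacy classes of $Q$.

\begin{proposition}\label{prop:ell}
The group $C(x)$ has $n_x$ orbits on $R_x$, and the quotient
$s(C(x),R_x)/s(C(x),Y_x)$ is an integral power of $p$.
\end{proposition}

\noindent{\bf Proof:}
Fix a prime $\ell\ne p$, and let $\OO$ be obtained from $\Z_\ell$ by adjoining
the $|V|$-th roots of unity. We regard the characters of $V$ as $\OO$-valued.
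Let $L\subseteq\OO G$ consist of the elements which are supported on the coset
$x$ and commute with $V$. Conjugation makes $L$ an $\OO C(x)$-lattice. The sums
of the classes in $Y_x$ form a basis of $L$ that is permuted by $C(x)$.

Since $|V|$ is a unit of $\OO$, the primitive idempotents $e_\lambda$, for
$\lambda\in\Irr(V)$, lie in $\OO V$. The elements $e_\lambda\dot x$ form a
basis of the span of $x$. For $v\in V$ we have
\[
v^{-1}(e_\lambda\dot x)v
=\lambda(v)^{-1}\lambda(\dot xv\dot x^{-1})\,e_\lambda\dot x.
\]
Therefore $L=\bigoplus_{\lambda\in X_x}\OO e_\lambda\dot x$, and $C(x)$ permutes
these summands. If $c\in C(x)$ fixes $\lambda\in X_x$, then
\[
\dot c^{-1}(e_\lambda\dot x)\dot c=e_\lambda\dot x[\dot x,\dot c]
=\lambda([\dot x,\dot c])\,e_\lambda\dot x.
\]
So the stabilizer of $\lambda$ acts trivially on $\OO e_\lambda\dot x$ precisely
when $\lambda\in R_x$.

Now apply Lemma~\ref{la:tate} to both decompositions of $L$. Comparing ranks
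gives the first assertion. Comparing the lengths of $L^{C(x)}/L\sigma$ gives
$v_\ell(s(C(x),R_x))=v_\ell(s(C(x),Y_x))$. This holds for all $\ell\ne p$.
\hfill$\Box$

\begin{proposition}\label{prop:formula}
We have
\[
r=\prod_{x\in\mathcal T}|[V,x]|^{n_x}\,\frac{s(C(x),R_x)}{s(C(x),Y_x)}.
\]
In particular, $r$ is an integral power of $p$.
\end{proposition}

\noindent{\bf Proof:}
The classes of $G$ correspond to the pairs $(x,y)$ with $x\in\mathcal T$ and
$y\in Y_x/C(x)$. The class belonging to $(x,y)$ is a union of $|Q:C(x)_y|$
classes of $V$, each of size $|[V,x]|$. Hence
\begin{equation}\label{eq:classes}
\prod_{K\in\Cl(G)}|K|
=\prod_{x\in\mathcal T}\frac{(|[V,x]|\,|Q|)^{n_x}}{s(C(x),Y_x)}.
\end{equation}

By the Clifford correspondence, the degrees of the irreducible characters of
$G$ over $\lambda$ are the numbers $|Q:Q_\lambda|\psi(1)$ with
$\psi\in\Irr(G_\lambda\mid\lambda)$. By Gallagher's theorem, their product,
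multiplied by $h(G,\lambda)$, equals
\[
\prod_x|Q:Q_\lambda|\,|Q_\lambda:C_{Q_\lambda}(x)|=\prod_x|Q:C(x)_\lambda|.
\]
Here $x$ runs over representatives for the $\lambda$-regular classes of
$Q_\lambda$. As $\lambda$ runs over $\Irr(V)/G$, these pairs $(\lambda,x)$
represent the $Q$-orbits of all pairs with $\lambda\in R_x$. Another set of
representatives is given by $x\in\mathcal T$ and $\lambda\in R_x/C(x)$. Using
Proposition~\ref{prop:ell}, we get
\begin{equation}\label{eq:characters}
\prod_{\chi\in\Irr(G)}\chi(1)\prod_{\lambda\in\Irr(V)/G}h(G,\lambda)
=\prod_{x\in\mathcal T}\frac{|Q|^{n_x}}{s(C(x),R_x)}.
\end{equation}
Divide \eqref{eq:classes} by \eqref{eq:characters}. The last assertion then
follows from Proposition~\ref{prop:ell}.
\hfill$\Box$

\medskip

For commuting elements $x,c\in Q$, let $\pi(x,c)$ be the number of fixed
points of $c$ on $Y_x$.

\begin{proposition}\label{prop:symmetry}
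We have $\pi(x,c)=|V:[V,x][V,c]|$ if $x$ and $c$ have commuting preimages in
$G$, and $\pi(x,c)=0$ otherwise. In particular, $\pi(x,c)=\pi(c,x)$.
\end{proposition}

\noindent{\bf Proof:}
The element $c$ fixes the $V$-class of $g\in x$ if and only if some preimage of
$c$ centralizes $g$. This decides when $\pi(x,c)\ne0$. Suppose that $c$ fixes
$y\in Y_x$. Then $m\mapsto ym$ is a bijection $M_x\to Y_x$ commuting with $c$.
Thus $\pi(x,c)=|C_{M_x}(c)|=|M_x:[M_x,c]|=|V:[V,x][V,c]|$.
\hfill$\Box$

\begin{proposition}\label{prop:bound}
We have
\[
\log r\ \ge\
\frac1{|Q|}\sum_{\substack{x,c\in Q\\ xc=cx}}
\pi(x,c)\log\bigl|[V,x]\cap[V,c]\bigr|
+\sum_{x\in\mathcal T}n_x\log\frac{|X_x|}{|R_x|}.
\]
\end{proposition}

\noindent{\bf Proof:}
By Proposition~\ref{prop:ell}, we may apply Lemma~\ref{la:entropy} to the
action of $C(x)$ on $Y_x$ and $R_x$. We insert the result into
Proposition~\ref{prop:formula} and use
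$n_x=|C(x)|^{-1}\sum_{c\in C(x)}\pi(x,c)$. This gives
\[
\log r\ \ge\
\sum_{x\in\mathcal T}\frac1{|C(x)|}\sum_{c\in C(x)}
\pi(x,c)\log\frac{|[V,x]|\,\pi(x,c)}{|X_x|}
+\sum_{x\in\mathcal T}n_x\log\frac{|X_x|}{|R_x|}.
\]
The double sum is $|Q|^{-1}$ times the corresponding sum over all commuting
pairs $(x,c)$ in $Q$. If $\pi(x,c)\ne0$, then Proposition~\ref{prop:symmetry}
shows that
\[
\frac{|[V,x]|\,\pi(x,c)}{|X_x|}
=\frac{|[V,x]|^2}{|[V,x][V,c]|}
=\frac{|[V,x]|}{|[V,c]|}\,\bigl|[V,x]\cap[V,c]\bigr|.
\]
Interchanging $x$ and $c$ changes the sign of
$\pi(x,c)\log\bigl(|[V,x]|/|[V,c]|\bigr)$. So these terms add up to zero, and
the stated bound remains.
\hfill$\Box$

\section{Harada's Conjecture for Extensions of Abelian Groups}

We first collect the results of the previous section.

\begin{theorem}\label{thm:twisted}
Let $V$ be an abelian normal $p$-subgroup of a finite group $G$. Then
\[
h(G)=p^a\prod_{\lambda\in\Irr(V)/G}h(G,\lambda)
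\]
for an integer $a\ge0$. Moreover, $a=0$ if and only if $V$ contains no
non-trivial commutator of elements of $G$.
\end{theorem}

\noindent{\bf Proof:}
By Proposition~\ref{prop:formula} we have $r=p^a$ with $a\in\Z$. Every term in
the bound of Proposition~\ref{prop:bound} is non-negative, so $a\ge0$.

Suppose that $1\ne[g,g']\in V$. If $V$ is not central, choose $x$ with
$[V,x]\ne1$. Then the term of the pair $(x,x)$ in the first sum is positive.
If $V$ is central, choose $\lambda$ with $\lambda([g,g'])\ne1$. Then
$\lambda\in X_x\setminus R_x$ for $x=gV$, and the second sum is positive. In
both cases $a>0$.

Conversely, suppose that $V$ contains no non-trivial commutator. Then $V$ is
central, and $C(x)$ acts trivially on $Y_x$ and on $R_x=X_x$. Hence $r=1$ by
Proposition~\ref{prop:formula}.
\hfill$\Box$

\begin{theorem}\label{thm:main}
Let $V$ be an abelian normal subgroup of a finite group $G$, and suppose that
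every $\lambda\in\Irr(V)$ extends to $G_\lambda$. Then
\[
h(G)\Big/\prod_{\lambda\in\Irr(V)/G}h(G_\lambda/V)
\]
is an integer. The hypothesis holds if $V$ has a complement in $G$. It also
holds if $G/V$ has cyclic Sylow $p$-subgroups for all primes $p$ dividing
$|V|$.
\end{theorem}

\noindent{\bf Proof:}
We argue by induction on the number of prime divisors of $|V|$, the case $V=1$
being trivial. Write $V=U\times W$, where $U\ne1$ is a Sylow subgroup of $V$.
Each $\mu\in\Irr(U)$ extends to $G_\mu$, because $\mu\times1_W$ does. By
Theorem~\ref{thm:twisted} and \eqref{eq:untwisted}, the number $h(G)$ is an
integer multiple of $\prod_{\mu\in\Irr(U)/G}h(G_\mu/U)$.

Identify $V/U$ with $W$. For $\nu\in\Irr(W)$, an extension of $1_U\times\nu$ to
its inertia group is trivial on $U$. It therefore yields an extension of $\nu$
to its inertia group in $G_\mu/U$. By induction, $h(G_\mu/U)$ is an integer
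multiple of $\prod_{\nu\in\Irr(W)/G_\mu}h(G_{\mu\times\nu}/V)$. The characters
$\mu\times\nu$ occurring here represent the $G$-orbits on $\Irr(V)$, and the
first assertion follows.

If $G=V\rtimes H$, then $vt\mapsto\lambda(v)$, for $v\in V$ and
$t\in H_\lambda$, is an extension of $\lambda$. Under the last hypothesis,
$\lambda$ extends to $G_\lambda$ by
\cite[Theorem~6.26 and Corollary~11.22]{Isaacs}.
\hfill$\Box$

\begin{corollary}
Let $G$ be a counterexample of minimal order to Harada's conjecture. Then every
abelian normal subgroup $V\ne1$ has an irreducible character that does not
extend to its inertia group. In particular, no such $V$ has a complement, and
every abelian minimal normal subgroup of $G$ lies in $\Phi(G)$.
\end{corollary}

\noindent{\bf Proof:}
The groups $G_\lambda/V$ are smaller than $G$, so the first two assertions
follow from Theorem~\ref{thm:main}. An abelian minimal normal subgroup outside
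$\Phi(G)$ is complemented by any maximal subgroup not containing it.
\hfill$\Box$

\medskip

Let $\HH$ be the class of finite groups all of whose subgroups satisfy Harada's
conjecture. Part~(i) of the next lemma is a direct consequence of known block
theory.

\begin{lemma}\label{la:base}
\begin{enumerate}
\item[(i)] If $H$ has abelian Sylow $p$-subgroups, then $v_p(h(H))\ge0$.
\item[(ii)] The class $\HH$ contains all groups whose Sylow subgroups are
abelian, all groups $\PGL_2(q)$, and all Suzuki groups $\Sz(q)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
(i) Let $F$ be an algebraically closed field of characteristic $p$, and let $B$
be a $p$-block of $H$ of defect $d(B)$. The corresponding summand of $Z(FH)$
has dimension $|\Irr(B)|$. It lies in the ideal spanned by the sums of the
classes $K$ with $v_p(|H|/|K|)\le d(B)$.

Choose a basis of each summand, and express the union of these bases in terms
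of class sums. A non-zero term in the determinant of the resulting matrix gives
a bijection $\chi\mapsto K_\chi$ from $\Irr(H)$ to $\Cl(H)$ such that
$v_p(|K_\chi|)\ge v_p(|H|)-d(B)$ for $\chi\in\Irr(B)$. Kessar and Malle
\cite{KM} proved that all characters in a block with abelian defect groups have
height zero. So $v_p(\chi(1))=v_p(|H|)-d(B)\le v_p(|K_\chi|)$.

\smallskip
(ii) The first statement follows from (i). The Sylow subgroups of $\PGL_2(q)$
and $\Sz(q)$ for odd primes are abelian. It therefore remains to prove
$v_2(h(H))\ge0$ for their subgroups $H$ with non-abelian Sylow $2$-subgroups.

Let $H\le\PGL_2(q)$, so that $q$ is odd. By Dickson's theorem
\cite[II.8.27]{Huppert}, the group $H$ is dihedral or is isomorphic to
$\PSL_2(q_0)$ or $\PGL_2(q_0)$ with $q_0$ odd. This includes
$S_4\cong\PGL_2(3)$. Dihedral groups are covered by Theorem~\ref{thm:main}. In
the other two cases, every irreducible character of even degree has degree
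$q_0+\varepsilon$ with $\varepsilon=\pm1$. The character tables show that there
are at least as many classes of size $q_0(q_0+\varepsilon)$ as there are such
characters. Hence $v_2(h(H))\ge0$.

Now let $H\le\Sz(q)$. By \cite{Suzuki}, the group $H$ is a $2$-group, or a
Frobenius group $P\rtimes A$ with $2$-group kernel $P$ and cyclic complement
$A$, or a Suzuki group $\Sz(q_0)$ with $q_0=2^{2m+1}\ge8$. For a $2$-group $P$
the number $h(P)$ is an integer by \cite{Nilpotent}. To see this directly, let
$k=|\Cl(P)|$. Then \eqref{eq:jensen} for the conjugation action and the
equation $\sum_\chi\chi(1)^2=|P|$ give
\[
\prod_K|K|^2\ge(|P|/k)^k\ge\prod_\chi\chi(1)^2 .
\]
In the Frobenius case, $A$ permutes the non-trivial classes and the non-trivial
irreducible characters of $P$ freely, and there are $|A|-1$ further classes of
size $|P|$. Thus
\[
v_2(h(H))=v_2(h(P))/|A|+(|A|-1)\,v_2(|P|)\ge0.
\]
Finally, $\Sz(q_0)$ has exactly three irreducible characters of even degree,
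with degrees $q_0^2$, $2^m(q_0-1)$ and $2^m(q_0-1)$; see \cite{Suzuki}. The
$2$-part of their product divides $q_0^4$. There are at least two classes of
non-trivial elements of odd order, and each has size divisible by $q_0^2$.
\hfill$\Box$

\begin{theorem}\label{thm:families}
Let $V$ be a finite abelian group and let $H\in\HH$. For example, $H$ may have
abelian Sylow subgroups, or be a subgroup of $\PGL_2(q)$ or of $\Sz(q)$.
\begin{enumerate}
\item[(a)] Every semidirect product $V\rtimes H$ satisfies Harada's conjecture.
\item[(b)] If $H$ has cyclic Sylow $p$-subgroups for all primes $p$ dividing
$|V|$, then every extension $G$ with normal subgroup $V$ and $G/V\cong H$
belongs to $\HH$.
\item[(c)] The groups $\AGL_n(q)$ satisfy Harada's conjecture for all $n$ and
$q$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:}
The examples are provided by Lemma~\ref{la:base}.

\smallskip
(a) The inertia quotients are subgroups of $H$, so Theorem~\ref{thm:main}
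applies.

\smallskip
(b) Let $S\le G$. Then $S/(S\cap V)$ embeds in $H$, and so it has cyclic Sylow
$p$-subgroups for all $p$ dividing $|S\cap V|$. Apply Theorem~\ref{thm:main} to
$S$ and $S\cap V$.

\smallskip
(c) Let $n\ge1$ and let $V$ be the translation subgroup. The group $\GL_n(q)$
has two orbits on $\Irr(V)$. Their stabilizers are isomorphic to $\GL_n(q)$ and
$\AGL_{n-1}(q)$, where $\AGL_0(q)=1$. By Theorem~\ref{thm:main}, the number
$h(\AGL_n(q))$ is an integer multiple of $h(\GL_n(q))\,h(\AGL_{n-1}(q))$.
Sugimoto \cite{Sugimoto} proved that $h(\GL_n(q))$ is an integer, and the claim
follows by induction on $n$.
\hfill$\Box$

\end{document}
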